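\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\als{\alpha_{\rm s}}
\def\lQ{\Lambda_{\rm QCD}}
\def\nus{\nu_{\rm us}}
\def\br{\mathbf r} \def\bn{\mathbf n} \def\bp{\mathbf p} \def\bv{\mathbf v}
\def\bx{\mathbf x} \def\bu{\mathbf e} \def\bw{\mathbf w} \def\bd{\mathbf d}
\def\bS{\mathbf S} \def\bJ{\mathbf J} \def\bP{\mathbf P} \def\bW{\mathbf W}
\def\bN{\mathbf N} \def\bj{\mathbf j} \def\ba{\mathbf a} \def\bb{\mathbf b}

\title{The Spectrum of Heavy Multiquark States\\ at Next-to-Next-to-Leading Logarithmic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive the energy levels of weakly coupled color-singlet bound states of any number of heavy
quarks and antiquarks, with unequal masses, at next-to-next-to-leading logarithmic (NNLL) order in
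potential NRQCD. The levels are expressed through matrix elements of explicit operators between
Coulomb states. They include all terms of order $m\als^4(\als\ln\als)^k$, and in particular the complete
$m\als^5\ln\als$ correction, previously known only for quarkonium. There are two new ingredients.
One is a momentum- and spin-dependent three-body potential of order $\als^2/m$, obtained in closed
form. The other is the ultrasoft anomalous dimension of the many-body Hamiltonian through order
$1/m^2$. For ground-state triply heavy baryons the $m\als^5\ln(1/\als)$ shift is shown to be positive.
\end{abstract}

\section{Heavy multiquark states}

The structures seen at the LHC in the di-$J/\psi$ spectrum \cite{LHCb} have renewed interest
in hadrons made only of heavy quarks. If the quarks are heavy enough, such hadrons are Coulombic.
They can then be treated with the effective field theories (EFTs) built for quarkonium,
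nonrelativistic QCD (NRQCD) and potential NRQCD (pNRQCD) \cite{RMP}.

The review \cite{source} lists among the results of this approach the quarkonium levels
at order $m\als^5$ and the three-quark static potential at next-to-next-to-leading order (NNLO).
The two-body and many-body problems still stand at very different accuracy.
For quarkonium one knows the $m\als^5\ln\als$ terms \cite{BPSV}, their NNLL resummation
\cite{Pineda,HMS} and the full N$^3$LO spectrum \cite{N3LO,PS,PPS}, together with several results
beyond it \cite{AMP,beyond}.

For three or more heavy quarks the perturbative results concern mainly static sources.
The $QQQ$ Lagrangian was constructed in \cite{BVR}. The NNLO static potential was obtained for
$QQQ$ in \cite{BGV} and for general systems in \cite{AW}. The $\als^4\ln\als$ term of the $QQQ$ static
energy was computed in \cite{BKV}, and resummed there for an equilateral geometry.
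The many-body potentials used in mass calculations \cite{LPW,AW,AKVW} are the static ones,
and the tetraquark results of \cite{AKVW} are at NLO.
A three-point interaction of order $\als^2$ between classical color currents was noted
in \cite{DD}, where it was left as an integral and not matched to a quantum Hamiltonian.

Static potentials determine the levels only through NLO. Here I supply what is missing at NNLO
and NNLL, for any number of constituents. The derivation is perturbative and uses the standard
factorization of the hard, soft and ultrasoft scales. I take from the literature the
leading-logarithmic (LL) running of NRQCD, the two-loop static potential, and the absence of LL
running of the chromoelectric dipole coupling. The non-logarithmic terms of order $m\als^5$
are not computed.

\section{Effective field theories for $n$ heavy quarks}

Consider $n$ heavy quarks and antiquarks in an $SU(N_c)$ gauge theory with $n_f$ massless flavors.
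Their pole masses $m_i$ are of a common order $m$, and I assume $m\als^2\gg\lQ$.
Particle $i$ has position $\br_i$, velocity $\bv_i=\bp_i/m_i$, spin $\bS_i$ and color generators
$T_i^a$, equal to $T^a$ for a quark and $-T^{aT}$ for an antiquark. I write
$r_{ij}=|\br_i-\br_j|$, $\bn_{ij}=(\br_i-\br_j)/r_{ij}$, $\bv_{ij}=\bv_i-\bv_j$ and
$\delta_{ij}^3=\delta^3(\br_i-\br_j)$. As usual $C_A=N_c$, $C_F=(N_c^2-1)/(2N_c)$, $T_F=1/2$ and
$\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$.

The color operators that occur are
\begin{equation}
t_{ij}=T_i^aT_j^a,\qquad F^a_{ij}=f^{abc}T_i^bT_j^c,\qquad
f_{ijk}=f^{abc}T_i^aT_j^bT_k^c,\qquad C_{ijk}=\tfrac12\{F^a_{ij},F^a_{ik}\}.
\end{equation}
The particle labels are distinct, except that $j=k$ is allowed in $C_{ijk}$. These operators obey
\begin{equation}
[t_{ij},T_i^a]=iF_{ij}^a,\qquad [t_{ij},t_{ik}]=if_{ijk},\qquad
F_{ij}^aF_{ik}^a=\frac14t_{jk}+\frac{C_A}{2}t_{ij}t_{ik}.
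\label{color}
\end{equation}
The last relation also holds for $j=k$, with $t_{jj}=C_F$. It follows from the Fierz identity, which gives
$f^{abc}f^{ade}T^bT^d=-[T^c,T^a][T^e,T^a]=\frac14\delta^{ce}+\frac12C_AT^cT^e$.

At leading order the Hamiltonian is a matrix in color space,
\begin{equation}
H_C=K+V_C,\qquad K=\sum_i\frac{\bp_i^2}{2m_i},\qquad V_C=\als\sum_{i<j}\frac{t_{ij}}{r_{ij}}.
\end{equation}
Let $E_C$ be a discrete color-singlet eigenvalue of $H_C$ in the rest frame, with wave functions
antisymmetric in identical particles. Brackets $\langle\cdots\rangle$ denote matrix elements in its
eigenspace. At fixed mass ratios, scaling shows that momenta are of order $mv$ and energies of order
$mv^2$, with $v\sim\als$. I choose a soft scale $\nu\sim m\als$ and an ultrasoft scale $\nus\sim m\als^2$.
Without an argument, $\als$ means $\als(\nu)$.

The main result is that the binding energy at NNLL order is
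\begin{equation}
E=E[H(\nu)]+\frac{4}{3\beta_0}\ln\frac{\als(\nus)}{\als(\nu)}\,\langle\Gamma\rangle ,
\label{main}
\end{equation}
where
\begin{equation}
H(\nu)=K-\sum_i\frac{\bp_i^4}{8m_i^3}+V^{(0)}+V^{(1)}_2+V^{(1)}_3+V^{(2)},\qquad
\Gamma=\Gamma^{(0)}+\Gamma^{(1)}+\Gamma^{(2)}.
\label{H}
\end{equation}
Superscripts count powers of $1/m$. The potentials are given in (\ref{V2}), (\ref{V13}), (\ref{V12})
and (\ref{V0}), and the operator $\Gamma$ in (\ref{G0}), (\ref{G2}) and (\ref{G1}).
$E[H(\nu)]$ is the eigenvalue computed around $H_C$, to second order in the one-loop static potential
and to first order in everything else. Degenerate levels are treated by degenerate perturbation
theory, with the $\Gamma$ term included in the perturbation. The omitted terms are of order
$m\als^5(\als\ln\als)^k$, $k\ge0$.

\section{The hard scale $m$: NRQCD}

Logarithms of $m/\nu$ enter through the NRQCD coefficients. Only operators with two or four
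heavy fields matter, since those with six start at order $1/m^5$. Their LL running is known
for a quark--antiquark pair. I put it in a form that holds for any pair.

Let $z=[\als(\nu)/\als(m)]^{1/\beta_0}$. The magnetic, spin-orbit, Darwin and heavy-light
coefficients satisfy \cite{BM}
\begin{equation}
c_F=z^{-C_A},\qquad c_S=2c_F-1,\qquad
c_D+c_1^{hl}=z^{-2C_A}+b\left(1-z^{-13C_A/6}\right),
\end{equation}
with $b=\frac{20}{13}+\frac{32}{13}C_F/C_A$.
For a $Q\bar Q$ pair, with $t=t_{12}$, the four-fermion operators give the potential
$[d_{ss}-t\,d_{vs}-4(d_{sv}-t\,d_{vv})\bS_1\cdot\bS_2]\,\delta^3_{12}/(m_1m_2)$.
With a dot for $\nu\,d/d\nu$, Eqs.~(9)--(11) of \cite{Pineda} read
\begin{align}
\dot d_{ss}&=-C_F(2C_F-C_A)\als^2,\qquad \dot d_{sv}=0,\qquad
\dot d_{vv}=-\frac{C_A}{2}\als^2c_F^2,\nonumber\\
\dot d_{vs}&=\Big(4C_F-\frac32C_A\Big)\als^2
+\Big(\frac{m_1}{m_2}+\frac{m_2}{m_1}\Big)\frac{3c_D-5}{4}C_A\als^2,\\
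\dot c_D&=\frac{\als}{6\pi}\left(2C_Ac_D-C_A-16C_F-5C_Ac_F^2+4T_Fn_fc_1^{hl}\right).\nonumber
\end{align}

The mass-dependent part of $d_{vs}$ combines with $\als c_D$ into a gauge-independent
coefficient $\kappa$ of the operator $-\frac\pi2t\,(m_1^{-2}+m_2^{-2})\,\delta^3_{12}$. It obeys
\begin{equation}
\dot\kappa=\frac{\als^2}{\pi}\Big[-\frac83(C_A+C_F)-\frac56C_Ac_F^2+\frac23T_Fn_f(c_D+c_1^{hl})\Big],
\qquad\kappa(m)=\als(m).
\end{equation}
Define $I_x=\als(m)(z^{\beta_0-x}-1)/(\beta_0-x)$, so that $\dot I_x=-\als^2z^{-x}/(2\pi)$. Then
\begin{equation}
\kappa=\als(m)+\frac{16}{3}(C_A+C_F)I_0+\frac53C_AI_{2C_A}
-\frac43T_Fn_f\left[I_{2C_A}+b\,(I_0-I_{13C_A/6})\right].
\end{equation}

The color factor of a one-loop scattering diagram is a combination of $t^2$ and $t$, with the same
coefficients for quarks and antiquarks. For $Q\bar Q$ one has $(t+C_F)(t+C_F-C_A/2)=0$, which
fixes this combination uniquely. The remaining spin-independent running becomes
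\begin{equation}
-C_F(2C_F-C_A)-t\Big(4C_F-\frac32C_A\Big)=2t^2+\frac{C_A}{2}t ,
\end{equation}
and the right-hand side applies also to $QQ$ and $\bar Q\bar Q$. Exchange diagrams for identical quarks
are generated by the antisymmetry of the wave function.

Adding the tree-level spin-spin term, the contact potential of any pair is $\pi\mathcal K_{ij}\delta^3_{ij}$, with
\begin{align}
\mathcal K_{ij}={}&-\frac{\kappa}{2}t_{ij}\Big(\frac1{m_i^2}+\frac1{m_j^2}\Big)
-I_0\frac{4t_{ij}^2+C_At_{ij}}{m_im_j}\nonumber\\
&+\Big(4C_AI_{2C_A}-\frac83\als c_F^2\Big)t_{ij}\frac{\bS_i\cdot\bS_j}{m_im_j}+\als(m)A_{ij}.
\label{contact}
\end{align}
The last term is the initial condition from one-gluon annihilation.
For a quark and an antiquark of the same flavor
$A_{ij}=(\bS_i+\bS_j)^2(t_{ij}+C_F)/(C_Am_i^2)$, and otherwise $A_{ij}=0$.

\section{The soft and ultrasoft scales $mv$ and $mv^2$: pNRQCD}

\subsection{Potentials at order $m\als^4$}

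A potential of order $\als^p/m^q$ contributes to the energy at order $m\als^{p+q+1}$, so
we need $p+q\le3$. A connected diagram joining $k$ heavy lines has $p\ge k-1$.
All potentials must be matched in one scheme, because a unitary transformation of the two-body terms
generates three-body terms. I use the Coulomb-gauge Hamiltonian \cite{CL}, in which a vertex attaching transverse
gluons to a heavy line costs at least $1/m$.

The terms with $p=1$ are two-body. Besides $V_C$ they form the Breit potential,
\begin{equation}
V^{(2)}=\sum_{i<j}\Big\{\als t_{ij}\Big[-v_i^k\frac{\delta^{kl}+n_{ij}^kn_{ij}^l}{2r_{ij}}v_j^l
+c_SU^S_{ij}+c_FU^F_{ij}+c_F^2U^T_{ij}\Big]+\pi\mathcal K_{ij}\delta^3_{ij}\Big\},
\label{V2}
\end{equation}
where
\begin{gather}
U^S_{ij}=-\frac{\bS_i\cdot(\bn_{ij}\times\bv_i)}{2m_ir_{ij}^2}+(i\leftrightarrow j),\qquad
U^F_{ij}=\frac{\bS_i\cdot(\bn_{ij}\times\bv_j)}{m_ir_{ij}^2}+(i\leftrightarrow j),\nonumber\\
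U^T_{ij}=\frac{\bS_i\cdot\bS_j-3(\bS_i\cdot\bn_{ij})(\bS_j\cdot\bn_{ij})}{m_im_jr_{ij}^3}.
\end{gather}

The terms with $p=2$, $q=1$ come from one-loop diagrams on two lines and tree diagrams on three.
If only Coulomb gluons touch the heavy lines, such a diagram is an iteration of $V_C$ or a
vacuum polarization. The latter is even in the energy transfer and has no $1/m$ term.
So exactly one $1/m$ vertex is needed. If it emits two transverse gluons, both must end on a
single Coulomb gluon. This diagram vanishes, by color symmetry for the $\mathbf A^2$ vertex and by
parity for the spin vertex. The only possibility left is one transverse gluon that ends on a vertex with two
Coulomb gluons.

This vertex follows from Gauss's law. Take $\mathbf D=\nabla-ig\mathbf A$ and write the longitudinal
electric field as $-\nabla\chi^a$. Through first order in $\mathbf A$,
\begin{equation}
\chi_0^a=g\sum_jT_j^aG_j,\qquad G_j=\frac1{4\pi|\bx-\br_j|},\qquad
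-\nabla^2\chi_1^a=gf^{abc}\mathbf A^b\cdot\nabla\chi_0^c .
\end{equation}
The energy $\frac12\int(\nabla\chi^a)^2$ changes by $g\int f^{abc}\chi_0^a\mathbf A^b\cdot\nabla\chi_0^c$.
The full coupling to one transverse gluon is therefore $-g\int\bj^a\cdot\mathbf A^a$, with
\begin{equation}
\bj^a=\sum_iT_i^a\Big[\frac12\{\bv_i,\delta^3(\bx-\br_i)\}+\frac{c_F}{m_i}\nabla\times\bS_i\,\delta^3(\bx-\br_i)\Big]
+g^2\sum_{j<k}F^a_{jk}\left(G_j\nabla G_k-G_k\nabla G_j\right).
\label{current}
\end{equation}
For a soft gluon, the energy denominator of second-order perturbation theory is the gluon energy,
up to relative corrections of order $v$. Its exchange gives
\begin{equation}
V_T=-\frac{g^2}{2}\int d^3x\;\bj_T^a\cdot\frac{1}{-\nabla^2}\,\bj_T^a ,
\label{VT}
\end{equation}
where $T$ denotes the transverse part. The product of two quark currents is already contained in
(\ref{V2}), apart from scaleless self-energies. The cross term gives all potentials of order $\als^2/m$.

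To evaluate it, let $\rho_j=|\bx-\br_j|$, $\bu_j=(\bx-\br_j)/\rho_j$ and $s=\rho_j+\rho_k+r_{jk}$.
I use Fock's identity $\nabla^2\ln s=1/(\rho_j\rho_k)$, familiar from post-Newtonian gravity \cite{Fock}.
The vector field $\mathbf y=G_j\nabla G_k-G_k\nabla G_j$ equals $(\nabla_j-\nabla_k)G_jG_k$, so
$(-\nabla^2)^{-1}\mathbf y=-(\nabla_j-\nabla_k)\ln s/(16\pi^2)$.
Its divergence is $[\delta^3(\bx-\br_j)-\delta^3(\bx-\br_k)]/(4\pi r_{jk})$, so its longitudinal part
obeys $(-\nabla^2)^{-1}\mathbf y_L=(\bu_j-\bu_k)/(32\pi^2r_{jk})$. Subtracting,
\begin{equation}
\frac1{-\nabla^2}\,\mathbf y_T=-\frac{\ba_{jk}}{16\pi^2},\qquad
\ba_{jk}(\bx)=\frac{2\bn_{jk}-\bu_j+\bu_k}{s}+\frac{\bu_j-\bu_k}{2r_{jk}}.
\end{equation}
Using $r_{jk}\bn_{jk}=\rho_k\bu_k-\rho_j\bu_j$, the curl reduces to
\begin{equation}
\bb_{jk}=\nabla\times\ba_{jk}=-\frac{2\,\bu_j\times\bu_k}{r_{jk}\,s}.
\end{equation}

When the quark current belongs to a third particle $i$, the cross term is
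$\als^2f_{ijk}[\ba_{jk}(\br_i)\cdot\bv_i+c_F\bS_i\cdot\bb_{jk}(\br_i)/m_i]$.
With $s_{ijk}=r_{ij}+r_{ik}+r_{jk}$, this is the three-body potential
\begin{equation}
V_3^{(1)}=\als^2\sum_i\sum_{\substack{j<k\\ j,k\ne i}}\frac{f_{ijk}}{m_i}
\left[\left(\frac{2\bn_{jk}-\bn_{ij}+\bn_{ik}}{s_{ijk}}+\frac{\bn_{ij}-\bn_{ik}}{2r_{jk}}\right)\cdot\bp_i
-2c_F\frac{\bS_i\cdot(\bn_{ij}\times\bn_{ik})}{r_{jk}\,s_{ijk}}\right].
\label{V13}
\end{equation}
The ordering of $\bp_i$ is immaterial because $\nabla\cdot\ba_{jk}=0$.

When $i=j$, the color factors in (\ref{VT}) anticommute:
$T_j^aF^a_{jk}=-F^a_{jk}T_j^a=\frac i2C_At_{jk}$.
The spin term drops out and only the commutator of $\bp_j$ with $\ba_{jk}$ survives. It gives
$\als^2C_At_{jk}\,(\nabla_j\cdot\ba_{jk})|_{\bx=\br_j}/(4m_j)$. Since $\ba_{jk}$ is divergence free in $\bx$,
we may set $\bx=\br_j$ before differentiating, and there $\ba_{jk}=\bn_{jk}/r_{jk}$. Hence
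\begin{equation}
V_2^{(1)}=\frac{C_A\als^2}{4}\sum_{i<j}\Big(\frac1{m_i}+\frac1{m_j}\Big)\frac{t_{ij}}{r_{ij}^2}.
\label{V12}
\end{equation}
For $t_{12}=-C_F$ this is the known Coulomb-gauge $1/m$ potential of quarkonium \cite{RMP,PPS}.

The static terms are known. In Coulomb gauge, every contribution through order $\als^3$ is a two-body
term proportional to $t_{ij}$, except for the square of the last term of (\ref{current})
\cite{KPSSS,BGV,AW}. In the present notation,
\begin{equation}
V^{(0)}=\sum_{i<j}\frac{t_{ij}}{r_{ij}}\Big[\alpha_{V_s}(r_{ij})-\frac{12-\pi^2}{32}C_A^2\als^3\Big]
-\frac{\als^3}{8\pi}\int d^3x\,\Big(\sum_{i<j}F_{ij}^a\,\bb_{ij}\Big)^2 .
\label{V0}
\end{equation}
Here $-C_F\alpha_{V_s}(r)/r$ is the two-loop $Q\bar Q$ singlet potential \cite{twoloop}.
The subtraction removes the part of that potential contained in the integral. It is fixed by
$F_{12}^aF_{12}^a=C_FC_A^2/4$ for a singlet pair and, in prolate spheroidal coordinates,
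\begin{equation}
\int d^3x\,\bb_{12}^2=\frac{4\pi}{r_{12}}\int_1^\infty\! d\xi\int_{-1}^1\! d\eta\,
\frac{(\xi-1)(1-\eta^2)}{(\xi+1)(\xi^2-\eta^2)}=\frac{\pi(12-\pi^2)}{r_{12}}.
\end{equation}
For an octet pair, (\ref{V0}) shifts $\alpha_{V_s}$ by $(\pi^2-12)C_A^2\als^3/16$, in agreement with
\cite{KPSSS}. This completes $H(\nu)$.

Poincar\'e invariance \cite{Poincare} tests (\ref{V13}) independently. The boost generator contains
$\sum_im_i\br_i$ and the interaction term $\mathbf Z=\als\sum_{i<j}(\br_i+\br_j)t_{ij}/(2r_{ij})$.
Its commutator with $H$ must be $i\sum_i\bp_i$, so the terms of order $\als^2m^0$ must cancel.
For the triple $123$, Eqs.~(\ref{color}) and (\ref{V13}) give
\begin{equation}
[\mathbf Z,V_C]=i\als^2f_{123}\sum_{\rm cyc}\frac{\br_2-\br_3}{2r_{12}r_{13}},\qquad
\Big[\sum_im_i\br_i,V_3^{(1)}\Big]=i\als^2f_{123}\sum_{\rm cyc}\frac{\bn_{12}-\bn_{13}}{2r_{23}}.
\end{equation}
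The terms in $1/s_{123}$ have cancelled in the second cyclic sum. In that sum the coefficient of
$1/(2r_{12}r_{13})$ is $\br_3-\br_2$, so the two commutators add up to zero. Without $V_3^{(1)}$ the
Hamiltonian would fail this test whenever $f_{ijk}\ne0$.

\subsection{Ultrasoft running}

An ultrasoft gluon couples to the integral of the current (\ref{current}). Since
$\int d^3x\,\mathbf y=-\bn_{jk}/(4\pi)$, this integral is
\begin{equation}
\bJ^a=\bP^a+\bW^a,\qquad \bP^a=\sum_iT_i^a\bv_i,\qquad \bW^a=-\als\sum_{i<j}F_{ij}^a\bn_{ij}.
\end{equation}
By (\ref{color}), $\bJ^a=i[H_C,\bd^a]$ with $\bd^a=\sum_iT_i^a\br_i$. The coupling is thus
equivalent to the dipole interaction $-g\,\bd^a\cdot\mathbf E^a$, as gauge invariance requires.
On a singlet, $\bd^a$ does not depend on the origin.

With $\omega=H_C-E_C$ and a factorization scale $\mu$, the one-loop shift has Bethe's form \cite{Bethe,BPSV}:
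\begin{equation}
\delta E_{\rm us}=-\frac{2\als}{3\pi}\int dk\,\Big\langle\bJ^a\cdot\frac{k}{k+\omega}\,\bJ^a\Big\rangle
=\frac{2\als}{3\pi}\Big\langle\bJ^a\cdot\omega\Big(\ln\frac{\mu}{|\omega|}+{\rm const}\Big)\bJ^a\Big\rangle .
\label{bethe}
\end{equation}
Scaleless integrals have been dropped and the real part taken. This shift is of order $m\als^5$.
Magnetic and higher multipoles are suppressed by $v^2$.

At this order in the multipole expansion, all further ultrasoft gluons couple to the total color charge.
That charge commutes with $H_C$, and $\bd^a$ takes a singlet to the adjoint representation.
To all orders in the ultrasoft coupling, therefore,
\begin{equation}
\delta E_{\rm us}=\frac{-ig^2}{3(N_c^2-1)}\int_0^\infty\! d\tau\,
\langle\bd^a\cdot e^{-i\omega\tau}\bd^a\rangle\,
\langle0|\mathbf E^b(\tau)\cdot\phi^{bc}(\tau,0)\,\mathbf E^c(0)|0\rangle ,
\end{equation}
where $\phi$ is an adjoint Wilson line. The gluonic correlator does not depend on $n$.
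It is the one that occurs for quarkonium, where the dipole vertex is known to have no one-loop
anomalous dimension \cite{PSoto,Pineda}. Its leading logarithms are thus those of the running coupling.

The potential must cancel the $\mu$ dependence of $\delta E_{\rm us}$, so
\begin{equation}
\mu\frac{d}{d\mu}\langle V\rangle=-\frac{2\als(\mu)}{3\pi}\langle\Gamma\rangle,\qquad
\langle\Gamma\rangle=\langle\bJ^a\cdot\omega\,\bJ^a\rangle .
\label{RG}
\end{equation}
The coupling inside $\Gamma$ is the Coulomb coupling $\als(\nu)$, whose own $\mu$ dependence is of relative
order $\als^3$. At $\mu=\nu$ the soft matching contains no large logarithms except those in the NRQCD
coefficients. At $\mu=\nus$ the remainder (\ref{bethe}) contains none.

The quantum-mechanical perturbation series adds no logarithms at this order. Near a two-particle collision
the singularities are those of quarkonium, where divergences start at order $m\als^6$ \cite{Pineda}.
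A divergence at a collision of three or more particles would need a counterterm with at least six heavy
fields, which is of still higher order. Integrating (\ref{RG}) from $\nu$ to $\nus$ therefore gives (\ref{main}).

It remains to compute $\Gamma$. Color and vector indices are contracted in what follows.
In the eigenspace, $\langle\bJ\omega\bJ\rangle=\frac12\langle[\bJ,[H_C,\bJ]]\rangle$.
The Jacobi identity gives $[\bP,[H_C,\bW]]=[\bW,[H_C,\bP]]+[H_C,[\bP,\bW]]$, and the last term has no matrix
elements there. Since $[K,\bP]=0$, we may take
\begin{equation}
\Gamma=\underbrace{\tfrac12[\bW,[V_C,\bW]]}_{\Gamma^{(0)}}
+\underbrace{\tfrac12[\bW,[K,\bW]]+[\bW,[V_C,\bP]]}_{\Gamma^{(1)}}
+\underbrace{\tfrac12[\bP,[V_C,\bP]]}_{\Gamma^{(2)}} .
\end{equation}

The static part involves only color matrices and connects up to four particles:
\begin{equation}
\Gamma^{(0)}=\frac{\als^3}{2}\sum_{i<j}\sum_{k<l}\sum_{p<q}
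\big[F^a_{ij},[t_{kl},F^a_{pq}]\big]\,\frac{\bn_{ij}\cdot\bn_{pq}}{r_{kl}} .
\label{G0}
\end{equation}

In $\Gamma^{(2)}$ only the two particles of a given Coulomb term contribute. The color factors are
$T_i^at_{ij}T_i^a=(C_F-C_A/2)t_{ij}$ and $T_i^at_{ij}T_j^a=t_{ij}^2+C_At_{ij}/2$.
The terms in $C_A$ combine into the relative velocity. The others are double commutators of
$1/r_{ij}$ with momenta. Thus
\begin{equation}
\Gamma^{(2)}=\als\sum_{i<j}\left\{-\frac{C_A}{2}t_{ij}\,\bv_{ij}\cdot\frac1{r_{ij}}\bv_{ij}
+2\pi\Big[\frac{2t_{ij}^2}{m_im_j}-C_Ft_{ij}\Big(\frac1{m_i^2}+\frac1{m_j^2}\Big)\Big]\delta^3_{ij}\right\}.
\label{G2}
\end{equation}

For $\Gamma^{(1)}$, define
\begin{equation}
\bw_{ij}=\sum_{k\ne i,j}f_{ijk}(\bn_{ik}+\bn_{jk}),\qquad Y^a_{ij}=\{T_i^a,t_{ij}\}.
\end{equation}
The Lie algebra and (\ref{color}) give
\begin{gather}
[\bW^a,F^a_{ij}]=\frac i2C_A\als\bw_{ij},\label{c1}\\
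[F^a_{ik},Y^a_{ij}]=2iC_{ijk}-iC_A\{t_{ij},t_{ik}\}\quad(k\ne i),\qquad
[F^a_{jk},Y^a_{ij}]=-2iC_{ijk}\quad(k\ne i,j).\label{c2}
\end{gather}
Below, $\sum'$ runs over all $i$ and all $j,k\ne i$, including $j=k$, with $\bn_{jj}=0$.

For a matrix-valued function $W$ one has
$\frac12[W,[\bp^2,W]]=(\nabla W)^2-\frac i2\{p^l,[W,\nabla^lW]\}$.
Here $\nabla_i^lW^{a\,h}=-\als\sum_{j\neq i}F^a_{ij}(\delta^{lh}-n_{ij}^ln_{ij}^h)/r_{ij}$. With (\ref{c1}), this gives
\begin{equation}
\frac12[\bW,[K,\bW]]=\als^2{\sum}'C_{ijk}\frac{1+(\bn_{ij}\cdot\bn_{ik})^2}{2m_ir_{ij}r_{ik}}
-\frac{C_A\als^2}{8}\sum_{i<j}\Big\{v_{ij}^l,\frac{w_{ij}^l-n_{ij}^l\,\bn_{ij}\cdot\bw_{ij}}{r_{ij}}\Big\}.
\label{WKW}
\end{equation}
The other inner commutator is
\begin{equation}
[V_C,\bP^a]=\frac{i\als}{2}\sum_{i<j}F^a_{ij}\Big\{\bv_{ij},\frac1{r_{ij}}\Big\}
-\frac{i\als}{2}\sum_{i\ne j}Y^a_{ij}\frac{\bn_{ij}}{m_ir_{ij}^2}.
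\end{equation}
Commute its first sum with $\bW^a$ using (\ref{c1}) and $\nabla_i\cdot\bn_{ik}=2/r_{ik}$, and its second sum
using (\ref{c2}). The result is
\begin{align}
[\bW,[V_C,\bP]]={}&\als^2{\sum}'\frac{2C_{ijk}}{m_ir_{ij}r_{ik}}
-\frac{C_A\als^2}{4}\sum_{i<j}\Big\{v_{ij}^l,\frac{w_{ij}^l}{r_{ij}}\Big\}\nonumber\\
&+\als^2{\sum}'\frac{\frac12C_A\{t_{ij},t_{ik}\}\,\bn_{ij}\cdot\bn_{ik}-C_{ijk}\,\bn_{ij}\cdot(\bn_{ik}-\bn_{jk})}{m_ir_{ij}^2}.
\end{align}
Adding (\ref{WKW}),
\begin{align}
\Gamma^{(1)}={}&\als^2{\sum}'\frac1{m_i}\left[C_{ijk}\left(\frac{5+(\bn_{ij}\cdot\bn_{ik})^2}{2r_{ij}r_{ik}}
-\frac{\bn_{ij}\cdot(\bn_{ik}-\bn_{jk})}{r_{ij}^2}\right)
+\frac{C_A}{2}\{t_{ij},t_{ik}\}\frac{\bn_{ij}\cdot\bn_{ik}}{r_{ij}^2}\right]\nonumber\\
&-\frac{C_A\als^2}{8}\sum_{i<j}\Big\{v_{ij}^l,\frac{3w_{ij}^l-n_{ij}^l\,\bn_{ij}\cdot\bw_{ij}}{r_{ij}}\Big\}.
\label{G1}
\end{align}
The terms with $j\ne k$ and the whole second line are three-body operators.
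They have no counterpart in quarkonium.

\subsection{The spectrum at order $m\als^5\ln\als$}

Let $\epsilon=(\als/\pi)\ln(m/\nu)$. To first order in $\epsilon$,
\begin{equation}
c_F=1-\frac{C_A}{2}\epsilon,\quad I_x=\frac{\als}{2}\epsilon,\quad
\als(m)=\als\Big(1-\frac{\beta_0}{2}\epsilon\Big),\quad
\kappa=\als\Big(1+\frac{5C_A+8C_F}{3}\epsilon\Big).
\end{equation}
Setting $\nu=m\als$ and $\nus=m\als^2$ in (\ref{main}) gives the complete logarithm at N$^3$LO,
\begin{equation}
\delta E_{\log}=\frac{\als}{\pi}\ln\frac1{\als}\;\Big\langle\frac23\Gamma+\Theta\Big\rangle .
\label{log}
\end{equation}
The hard part is
\begin{align}
\Theta={}&-\frac{C_A}{2}V^{(1)}_{3,\rm spin}-C_A\als\sum_{i<j}t_{ij}\Big(U^S_{ij}+\frac12U^F_{ij}+U^T_{ij}\Big)
+\pi\als\sum_{i<j}\theta_{ij}\,\delta^3_{ij},\\
\theta_{ij}={}&-\frac{5C_A+8C_F}{6}t_{ij}\Big(\frac1{m_i^2}+\frac1{m_j^2}\Big)
-\frac{4t_{ij}^2+C_At_{ij}}{2m_im_j}+\frac{14}{3}C_At_{ij}\frac{\bS_i\cdot\bS_j}{m_im_j}-\frac{\beta_0}{2}A_{ij},
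\end{align}
where $V^{(1)}_{3,\rm spin}$ is the spin term of (\ref{V13}) at $c_F=1$.

Two known limits check these formulas. For a $Q\bar Q$ singlet with reduced mass $m_r$,
\begin{equation}
\Gamma=C_F\left[\frac{C_A^3\als^3}{8r}+\frac{C_A(C_A+2C_F)\als^2}{2m_rr^2}
+\frac{C_A\als}{4m_r^2}\Big\{\bp^2,\frac1r\Big\}+\frac{\pi(2C_F-C_A)\als}{m_r^2}\delta^3(\br)\right].
\end{equation}
This reproduces the ultrasoft running in Eq.~(33) of \cite{Pineda}, and its unequal-mass form in \cite{AMP}.
For the equal-mass ground state of spin $S$, (\ref{log}) becomes
\begin{equation}
\delta E_{\log}=|E_C|\frac{\als^3}{\pi}\ln\frac1\als
\left[\frac{C_A^3}{6}+\frac43C_A^2C_F+\frac{37-7S(S+1)}{6}C_AC_F^2+3C_F^3\right],
\end{equation}
which is the known logarithm \cite{BPSV,PS}.

The second limit tests a pair of like charges. For the two electrons of helium, set $C_A=0$,
$\bW=0$ and $C_F=t_{12}=1$. Their contact term in (\ref{G2}) vanishes, and $\theta_{12}=-14/(3m^2)$.
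Equation (\ref{log}) then gives $\frac{14}{3}\alpha^2\ln\alpha\,\langle\delta^3_{12}\rangle/m^2$, the
Araki--Sucher logarithm \cite{AS}.

\subsection{Triply heavy baryons}

For $n=N_c$ quarks there is a single color singlet $|1\rangle$. On it
$t_{ij}=-(N_c+1)/(2N_c)$, so $f_{ijk}=0$ by (\ref{color}) and $V_3^{(1)}$ vanishes.
At NNLO the only forces in a baryon that involve more than two quarks are therefore static.
This is no longer true at order $m\als^5\ln\als$.

For $N_c=3$ we have $t_{ij}=-2/3$, $C_{ijj}=1$, and $C_{ijk}=1/2$ for $j\ne k$.
Let $c_i$ be the cosine of the angle of the quark triangle at $\br_i$, and let $\{i,j,k\}=\{1,2,3\}$. Then
\begin{align}
\Gamma_{QQQ}={}&\sum_{i<j}\bigg[\als\,\bv_{ij}\cdot\frac1{r_{ij}}\bv_{ij}
+\frac{16\pi\als}{9}\Big(\frac1{m_i^2}+\frac1{m_j^2}+\frac1{m_im_j}\Big)\delta^3_{ij}\nonumber\\
&\qquad+\frac{10\als^2}{3r_{ij}^2}\Big(\frac1{m_i}+\frac1{m_j}\Big)
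+\als^3\,\frac{3+2c_i+2c_j-c_k}{2r_{ij}}\bigg]\nonumber\\
&+\sum_i\frac{\als^2}{m_i}\left[\frac{5+c_i^2}{2r_{ij}r_{ik}}+\frac{5c_i-3c_j}{6r_{ij}^2}+\frac{5c_i-3c_k}{6r_{ik}^2}\right],
\label{GB}\\
\theta_{ij}={}&\frac{77}{27}\Big(\frac1{m_i^2}+\frac1{m_j^2}\Big)+\frac{1-84\,\bS_i\cdot\bS_j}{9m_im_j}.
\label{thB}
\end{align}

There is a second derivation of (\ref{GB}), which evaluates its static term and checks its three-body
$1/m$ terms. For any $N_c$, the adjoint states reached from the singlet are
$\sum_i\xi_iT_i^a|1\rangle$ with $\sum_i\xi_i=0$. Their squared norm, summed over $a$, is
$\frac12(N_c+1)\sum_i|\xi_i|^2$. The operator $t_{ij}$ minus its singlet value is the projector
on states symmetric in the colors of $i$ and $j$. It sends $T_i^a|1\rangle$ to
$\frac12(T_i^a-T_j^a)|1\rangle$ and annihilates $T_k^a|1\rangle$ for $k\neq i,j$. On these states, then,
\begin{equation}
H_C=h+\frac{\als}{2}L,\qquad (L\xi)_i=\sum_{j\ne i}\frac{\xi_i-\xi_j}{r_{ij}},
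\end{equation}
where $h$ is the singlet Hamiltonian and $L$ is a graph Laplacian. For $N_c=3$, in the basis
$(1,-1,0)/\sqrt2$ and $(-1,-1,2)/\sqrt6$, this is the octet potential matrix of \cite{BGV,BKV}.

The current maps a singlet wave function $\psi$ to $\xi_i=\bJ_i\psi$, where
\begin{equation}
\bJ_i=\bv_i-\frac1n\sum_j\bv_j+\frac{i\als}{2}\bN_i,\qquad \bN_i=\sum_{j\ne i}\bn_{ij}.
\end{equation}
Hence
\begin{equation}
\langle\Gamma\rangle=\frac{N_c+1}{2}\bigg[\sum_i\langle\bJ_i\psi|h-E_C|\bJ_i\psi\rangle
+\frac{\als}{2}\sum_{i<j}\big\|r_{ij}^{-1/2}(\bJ_i-\bJ_j)\psi\big\|^2\bigg].
\label{lap}
\end{equation}
The static term in the bracket is $\frac18\als^3\sum_{i<j}|\bN_i-\bN_j|^2/r_{ij}$.
For three quarks $|\bN_i-\bN_j|^2=6+4c_i+4c_j-2c_k$, which gives the static term of (\ref{GB}).
Using $(h-E_C)\psi=0$, the $1/m$ terms in the bracket are
\begin{equation}
\als^2\sum_{i,k}\frac{|\nabla_k\bN_i|^2}{8m_k}+\als\sum_i\frac{\bN_i\cdot\nabla_iV_C}{m_i}
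+\frac{\als^2}{4}\sum_{i<j}\Big(\frac{\nabla_i}{m_i}-\frac{\nabla_j}{m_j}\Big)\cdot\frac{\bN_i-\bN_j}{r_{ij}}.
\end{equation}
Carrying out the derivatives reproduces (\ref{G1}) for every $N_c$, with $C_{ijj}=(N_c+1)/4$ and
$C_{ijk}=(N_c+1)/8$ for $j\neq k$.

Equation (\ref{lap}) also fixes a sign. The orbital ground state has $h-E_C\ge0$, so
$\langle\Gamma\rangle\geq0$. It has zero orbital angular momentum, so only the contact part of $\Theta$
contributes. Since $\bS_i\cdot\bS_j\le1/4$, (\ref{thB}) gives $\theta_{ij}\ge94/(27m_im_j)$, and the
wave function is strictly positive. Thus \emph{$\delta E_{\log}$ is positive for every ground-state
triply heavy baryon}, for any mass ratios and for both spin $1/2$ and spin $3/2$.

The three-body Coulomb wave function is not known in closed form, so the size of the shift can only
be estimated here. For three identical quarks take $\psi=e^{-\lambda s_{123}/4}$, a trial function of the type
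used in \cite{AW}. The value $\lambda=4m\als/3$ satisfies the two-body cusp conditions and also minimizes the
energy, at $-\frac{10}{21}m\als^2$.

In the variables $r_{ij}=x_i+x_j$, $x_i\ge0$, the weight is $r_{12}r_{13}r_{23}\,e^{-\lambda(x_1+x_2+x_3)}$.
In units $\lambda=1$ one finds
\begin{gather}
\Big\langle\frac1{r_{12}}\Big\rangle=\frac5{14},\quad
\Big\langle\frac{c_1}{r_{12}}\Big\rangle=\frac5{42},\quad
\Big\langle\frac{c_3}{r_{12}}\Big\rangle=\frac3{14},\quad
\Big\langle\frac1{r_{12}^2}\Big\rangle=\frac5{21},\quad
\Big\langle\frac{c_1}{r_{12}^2}\Big\rangle=\frac1{21},\nonumber\\
\Big\langle\frac1{r_{12}r_{13}}\Big\rangle=\frac17,\quad
\Big\langle\frac{c_1^2}{r_{12}r_{13}}\Big\rangle=\frac{20\pi^2-197}{7},\quad
\pi\langle\delta^3_{12}\rangle=\frac1{28}.
\end{gather}
The average containing $\pi^2$ follows from $1-c_1=2x_2x_3/(r_{12}r_{13})$ and two integrals over the
triangle $x,y\ge0$, $x+y\le1$:
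\begin{equation}
\int\frac{x^2y\,dx\,dy}{(1-x)(1-y)}=\frac{\pi^2}{6}-\frac{19}{12},\qquad
\int\frac{x^3y^2\,dx\,dy}{(1-x)^2(1-y)^2}=\pi^2-\frac{59}{6}.
\end{equation}
The velocity-dependent term reduces to these averages through $\bv_{ij}\psi=\frac i3\als(\bN_i-\bN_j)\psi$.
In units of $m\als^4$,
\begin{equation}
\langle\Gamma^{(0)}\rangle=\frac83,\quad
\langle\Gamma^{(1)}\rangle=\frac{32(15\pi^2-127)}{63},\quad
\langle\Gamma^{(2)}\rangle=\frac{32}{27}+\frac{256}{189},\quad
\langle\Theta\rangle=\frac{1504}{1701}.
\end{equation}
The trial-function estimate is therefore
\begin{equation}
\delta E_{\log}(\Omega_{QQQ})\simeq3.65\;m\als^5\ln\frac1{\als}.
\end{equation}
The static logarithm of \cite{BKV} accounts for about $15\%$ of it, and the $1/m$ term is the largest.
For $m=4.8$~GeV and $\als=0.3$ the shift is about $50$~MeV. This figure is only indicative for the
$\Omega_{bbb}$, where $m\als^2$ is not far above $\lQ$ and the logarithm is not large.

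\subsection{Fully heavy tetraquarks}

The Hamiltonian $H_C$ binds $QQ\bar Q'\bar Q'$ states when the two masses differ enough \cite{CLV,AKVW},
and (\ref{main}) applies to these states. Label the quarks $1,2$ and the antiquarks $3,4$.
For $N_c=3$ there are two singlets, $\bar3\otimes3$ and $6\otimes\bar6$. In this basis
\begin{equation}
t_{12}=t_{34}=\begin{pmatrix}-\frac23&0\\0&\frac13\end{pmatrix},\quad
t_{13}=t_{24}=\begin{pmatrix}-\frac13&-\frac1{\sqrt2}\\-\frac1{\sqrt2}&-\frac56\end{pmatrix},\quad
t_{14}=t_{23}=-\frac43-t_{12}-t_{13}.
\end{equation}
Equation (\ref{color}) then gives $C_{ijk}=\frac14(t_{jk}+3\{t_{ij},t_{ik}\})$ and
\begin{equation}
f_{123}=-f_{124}=f_{134}=-f_{234}=\frac1{\sqrt2}\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\end{equation}
So $V_3^{(1)}$ does not vanish for tetraquarks. It connects the two singlets, which $V_C$ already mixes at leading
order, and it enters first-order perturbation theory at the same order $m\als^4$ as the Breit potential.
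An NNLO calculation of tetraquark masses must include it along with the static three- and four-body forces.

\end{document}
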